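# The Oracle Complexity of Finding Diverse Solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

Ashok, Chatterjee, Nandi, Saurabh and Tiwari showed that $r$ diverse solutions of size at most $k$ can be found with $r(2kr)^{kr}$ calls to an oracle that returns a solution avoiding a given set. Their theorem covers every consistently diverse measure, and each call has parameter at most $k+2kr$.

We reduce the number of calls to $\binom{kr}{k}\le(er)^k$ and the parameter to $kr$. For all $k,r\ge2$, the number of calls is optimal up to a factor $e$ among deterministic algorithms, and the parameter is exactly optimal.

We also improve the running time from $2^{O(kr\log(kr))}$ to $2^{O(kr\log r)}$ for all such measures, and to $2^{O(kr)}$ for Max-Sum and Max-Coverage. For these two measures, this answers their question on the running time of Diverse Odd Cycle Transversal.

## 1. Introduction

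### 1.1 The problem

Let $U$ be a set of $n$ elements and let $\mathcal F\subseteq2^U$ be a family of *feasible* sets. Write $\mathcal F_s$ for its members of size $s$. We access $\mathcal F$ through the *exact empty-extension oracle*:

> $\mathsf O(s,Y)$ returns some $X\in\mathcal F_s$ with $X\cap Y=\emptyset$, or $\bot$ if there is none.

The *parameter* of this call is $s+|Y|$. An algorithm must be correct whichever valid answers the oracle gives.

We are given $r\ge2$, positive sizes $k_1,\dots,k_r$, and a measure $D$ on $r$-tuples of subsets of $U$. The *diversity problem* is to maximize $D$ over $\mathcal F_{k_1}\times\dots\times\mathcal F_{k_r}$, or to report that this product is empty. The decision version asks whether the maximum is at least a given threshold. Throughout,
$$k=\max_i k_i,\qquad \kappa=\sum_i k_i\le kr,\qquad M=\binom{kr}{k}\le\min\{(er)^k,\,2^{kr}\}.$$
The notation $O^*$ hides polynomial factors in $n,k,r$ and the input length. Running-time bounds assume that $D$ is polynomial-time computable, and they exclude time spent inside the oracle unless stated otherwise.

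Following [1], write $(A_1,\dots,A_r)\preceq(J_1,\dots,J_r)$ if $|A_i|=|J_i|$ for all $i$ and there are sets $K_i\subseteq B_i\subseteq A_i$ and $L_i$ such that:

- $J_i=K_i\uplus L_i$;
- the sets $L_i$ are pairwise disjoint;
- every $L_i$ is disjoint from every $B_j$.

The measure $D$ is *consistently diverse* if it is monotone under $\preceq$. By [1], this holds for the three standard measures:
$$\text{Max-Sum: }\sum_{i<j}|X_i\triangle X_j|,\qquad \text{Max-Min: }\min_{i<j}|X_i\triangle X_j|,\qquad \text{Max-Coverage: }\Big|\bigcup_iX_i\Big|.$$

### 1.2 Previous results

Kumabe [2] introduced this oracle model. His framework is used, for example, in recent work of Saito and Tamura [4]. Baste, Robin and Voge [3] gave a related framework whose oracle can also force elements into the solution. To our knowledge, the best previous general bound is the main theorem of Ashok et al. [1].

| Source | Oracle calls | Parameter of a call |
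|---|---|---|
| Kumabe [2], as analysed in [1] | $2^{2^{O(k\log(kr))}}$ | a function of $k,r$ |
| Baste, Robin, Voge [3] | $2^{O(k^2r^2)}$ | different oracle |
| Ashok et al. [1] | $r(2kr)^{kr}$ | $k+2kr$ |
| **Theorem 1** | $\binom{kr}{k}$ | $kr$ |
| **Theorem 2 (lower bound)** | $\frac1e\binom{kr}{k}$ | $kr$ |

A remark in [1] states without proof that their bound can be lowered to $r(kr)^{kr}$. Their running time is $O^*(2^{O(kr\log(kr))})$.

Time $O^*(2^{O(kr)})$ was known for some particular problems, such as Max-Sum Diverse Feedback Vertex Set [5]. The authors of [1] ask whether it can be achieved for Diverse Odd Cycle Transversal. They also ask whether their fixed-parameter tractability result extends to Venn diversity.

### 1.3 New results

**Theorem 1 (main theorem).** For every consistently diverse measure, the diversity problem can be solved deterministically with at most $\binom{kr}{k}$ oracle calls, each of parameter at most $kr$. The calls do not depend on the measure. The running time is $O^*(M^2r^kk^{kr}+M^r)$, which is within the $O^*(2^{O(kr\log(kr))})$ bound of [1].

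For fixed $k$, the number of calls is polynomial in $r$. For $k=3$ and $r=10$ the bound is $4060$, whereas the bound of [1] exceeds $10^{54}$.

**Theorem 2 (unconditional lower bounds).** Let $k,r\ge2$ and $k_1=\dots=k_r=k$.

**(a)** For each of Max-Sum, Max-Min and Max-Coverage, a deterministic algorithm for the decision problem needs at least $M/e$ queries in the worst case. A query may be an oracle call of any parameter or a membership test for $\mathcal F$. An algorithm that uses only oracle calls must make a call of parameter at least $kr$ on some input.

**(b)** Suppose $r$ is even and a consistently diverse measure $D$ is given as a black box. Then a deterministic algorithm needs at least $(r/4)^{kr}$ evaluations of $D$ in the worst case, even if it knows $\mathcal F$.

For randomized algorithms with error at most $1/3$, both counts hold after division by $3$.

For a tuple $(X_1,\dots,X_r)$ and $u\in U$, let $m_u=|\{i:u\in X_i\}|$. Call $D$ *concave* if $D=\sum_u g(m_u)$, where $g:\{0,\dots,r\}\to\mathbb Z$ is a given concave function with $g(0)=0$ and polynomially bounded values. Max-Sum is the case $g(m)=m(r-m)$. Max-Coverage is the case $g(m)=\min(m,1)$.

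**Theorem 3 (running time).** With $O^*(M^{1+o(1)})$ oracle calls, each of parameter at most $k^2r$, the diversity problem can be solved:

**(a)** for every consistently diverse measure, in deterministic time $O^*(M^r)\le O^*((er)^{kr})$;

**(b)** for every concave measure, in deterministic time $O^*(2^{O(kr)})$, and with bounded error in randomized time $O^*(2^{kr}M^{1+o(1)})$.

Here $o(1)$ tends to $0$ as $kr\to\infty$. By Theorem 2(b), part (a) is optimal up to a factor $2^{O(kr)}$ for black-box measures and even $r$.

**Corollary 4.** Under Max-Sum or Max-Coverage, Diverse Odd Cycle Transversal can be solved in total time $O^*(2^{O(kr)})$ deterministically, and in total time $O^*(2^{kr}r^{O(k)})$ with randomization. Under Max-Min it can be solved in total time $O^*(r^{O(kr)})$.

Section 6 treats two possible extensions. It shows that a general $2^{O(kr)}$ bound for Max-Min would give unexpectedly fast algorithms for constraint satisfaction. It also answers the question on Venn diversity negatively, unless $\mathrm{FPT}=\mathrm W[1]$.

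### 1.4 Method

A subfamily $\mathcal R\subseteq\mathcal F_s$ is *$q$-representative* if every set of size at most $q$ that is avoided by a member of $\mathcal F_s$ is also avoided by a member of $\mathcal R$. This notion is due to Monien [6]. Such subfamilies of size at most $\binom{s+q}{s}$ always exist, and they can be computed when $\mathcal F_s$ is listed explicitly [7].

For implicit families, one can run a solver on random subsets of $U$, as Bilò et al. [8] do for $k$-paths. This forbids a number of elements that grows with $n$, so the oracle parameter is unbounded.

Our main step, Theorem 6, computes a representative family with at most $\binom{s+q}{s}$ calls, each forbidding at most $q$ elements. The algorithm is driven by counterexamples, in the spirit of the progressive algorithms of [9]. The key observation is that its successful and failed calls together form a single skew Bollobás system.

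## 2. Representative families suffice

Our algorithms for consistently diverse measures use only the following property. It is essentially the equal-size case of the "natural diversity" of [3].

> **(R)** If $X_i$ is replaced by a set $X_i'$ of the same size such that $X_i'\setminus X_i$ meets none of $X_1,\dots,X_r$, then $D$ does not decrease.

Consistently diverse measures satisfy (R). In the definition of $\preceq$, take $B_j=X_j$ for all $j$. For $j\ne i$ take $K_j=X_j$ and $L_j=\emptyset$. Finally take $K_i=X_i\cap X_i'$ and $L_i=X_i'\setminus X_i$.

Concave measures also satisfy (R). Each removed element $u$ loses $g(m_u)-g(m_u-1)\le g(1)$. The same number of new elements is added, and each gains $g(1)$.

The next exchange argument parallels Kumabe's use of max-distance sparsifiers [2].

**Lemma 5.** Let $D$ satisfy (R). For each $i$, let $\mathcal R_i$ be a $(\kappa-k_i)$-representative subfamily of $\mathcal F_{k_i}$. If a feasible tuple exists, then $\mathcal R_1\times\dots\times\mathcal R_r$ contains an optimal one.

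*Proof.* Start with an optimal tuple $(X_1,\dots,X_r)$ and process $i=1,\dots,r$ in turn. For the current tuple put
$$Y=\Big(\bigcup_{j\ne i}X_j\Big)\setminus X_i.$$
Then $|Y|\le\kappa-k_i$ and $X_i$ avoids $Y$. Hence some $X_i'\in\mathcal R_i$ avoids $Y$. The set $X_i'\setminus X_i$ meets no set of the current tuple. By (R), replacing $X_i$ with $X_i'$ preserves optimality. ∎

## 3. The optimal algorithm

We use the skew version of Bollobás's theorem.

**Skew Bollobás theorem** (Frankl [10], Kalai [11]). *Let $(A_1,B_1),\dots,(A_t,B_t)$ be pairs of sets with $|A_a|\le s$ and $|B_a|\le q$. Suppose that $A_a\cap B_a=\emptyset$ for all $a$, and $A_a\cap B_b\ne\emptyset$ for all $a<b$. Then $t\le\binom{s+q}{s}$.*

The theorem is often stated with exact sizes. The form above follows by padding each set with new private elements.

**Theorem 6.** For $s,q\ge1$, a $q$-representative subfamily of $\mathcal F_s$ can be computed deterministically with at most $\binom{s+q}{s}$ calls $\mathsf O(s,Y)$, each with $|Y|\le q$. The running time is $O^*\big(\binom{s+q}{s}^2q^ss^q\big)$. No deterministic algorithm makes fewer calls in the worst case.

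*Proof.* The algorithm keeps two lists, both initially empty. The list $\mathcal R$ holds the sets returned by the oracle. The list $\mathcal B$ holds the forbidden sets on which the oracle returned $\bot$.

Call a pair $(X,Y)$ of subsets of $U$ *open* if:

1. $X\cap Y=\emptyset$, $|X|\le s$ and $|Y|\le q$;
2. $X$ meets every member of $\mathcal B$;
3. $Y$ meets every member of $\mathcal R$.

The set $X$ need not be feasible, so openness can be checked without the oracle.

> **Algorithm.** While an open pair $(X,Y)$ exists, call $\mathsf O(s,Y)$. If the call returns a set $R$, add $R$ to $\mathcal R$. Otherwise add $Y$ to $\mathcal B$. When no open pair remains, output $\mathcal R$.

*Correctness.* Suppose the algorithm has stopped. Let $|Y|\le q$, and let $X\in\mathcal F_s$ avoid $Y$. Every member of $\mathcal F_s$ meets every member of $\mathcal B$, so $(X,Y)$ satisfies conditions 1 and 2. The pair is not open, so condition 3 fails. Thus some member of $\mathcal R$ avoids $Y$.

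*Number of calls.* Consider the first $t$ calls. To the call made for the open pair $(X,Y)$, assign the pair
$$\begin{cases}(R,Y)&\text{if the call succeeded and returned }R,\\ (X,Y)&\text{if the call failed.}\end{cases}$$
In both cases the two sets are disjoint and have sizes at most $s$ and $q$.

List **the successful calls in chronological order, followed by the failed calls in reverse chronological order**. Let $(A_1,B_1),\dots,(A_t,B_t)$ be the assigned pairs in this order. For $a<b$ there are three cases.

- *Both calls succeeded.* Then $A_a$ was already in $\mathcal R$ when $B_b$ was chosen. Condition 3 gives $A_a\cap B_b\ne\emptyset$.
- *Call $a$ succeeded and call $b$ failed.* Then $A_a\in\mathcal F_s$, and no member of $\mathcal F_s$ avoids $B_b$. So $A_a\cap B_b\ne\emptyset$, whichever call was made first.
- *Both calls failed.* Then call $a$ was made after call $b$, so $B_b$ was already in $\mathcal B$ when $A_a$ was chosen. Condition 2 gives $A_a\cap B_b\ne\emptyset$.

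The skew Bollobás theorem gives $t\le\binom{s+q}{s}$. In particular, the algorithm terminates.

*Running time.* We search for an open pair by branching from $X=Y=\emptyset$.

- While $X$ misses some $B\in\mathcal B$, branch on an element of $B$ to add to $X$.
- Then, while $Y$ misses some $R\in\mathcal R$, branch on an element of $R\setminus X$ to add to $Y$.

A branch is abandoned if it would exceed a size bound. If an open pair $(X^*,Y^*)$ exists, then some branch keeps $X\subseteq X^*$ and $Y\subseteq Y^*$ and ends in an open pair. The search tree has at most $q^ss^q$ leaves and depth at most $s+q$. Each node scans at most $\binom{s+q}{s}$ sets, and there are at most $\binom{s+q}{s}+1$ searches.

*Optimality.* Let $|U|=s+q$ and let $\mathcal F$ consist of all $s$-subsets of $U$. Each $X\in\mathcal F$ is the only member avoiding $U\setminus X$, so the output must be all of $\mathcal F$. With fewer than $\binom{s+q}{s}$ calls, some $X$ is never returned. The same answers are then valid for $\mathcal F\setminus\{X\}$, for which the output is wrong. ∎

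**Proof of Theorem 1.** Let $S$ be the set of distinct values among $k_1,\dots,k_r$. For each $s\in S$, apply Theorem 6 with $q=\kappa-s$. Every call has parameter at most $\kappa\le kr$.

For $s\in S$ we have $0\le k-s\le\sum_i(k-k_i)=kr-\kappa$, so $\binom{kr-\kappa}{k-s}\ge1$. By Vandermonde's identity, the total number of calls is at most
$$\sum_{s\in S}\binom{\kappa}{s}\le\sum_{s=0}^{k}\binom{\kappa}{s}\binom{kr-\kappa}{k-s}=\binom{kr}{k}.$$

Let $\mathcal R_i$ be the family computed for $s=k_i$. Evaluate $D$ on the at most $M^r$ tuples in $\prod_i\mathcal R_i$ and return the best, or report infeasibility if there are none. This is correct by Lemma 5. The time bound follows from $q^ss^q\le(kr)^kk^{k(r-1)}=r^kk^{kr}$. ∎

**Remark.** Suppose the sizes are only required to be at most $k$. Apply Theorem 6 with $q=k(r-1)$ for every $s\le k$, using one call for $s=0$. This handles all size vectors at once, with at most $\sum_{s=0}^k\binom{s+q}{s}=\binom{kr+1}{k}<2M$ calls.

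## 4. Lower bounds

Both parts of Theorem 2 use a standard observation. Suppose there are one no-instance and $t$ yes-instances, and each query distinguishes the no-instance from at most one of the yes-instances.

On the no-instance, a deterministic algorithm must make a distinguishing query for each yes-instance. It therefore makes at least $t$ queries. A randomized algorithm with error at most $1/3$ must make a distinguishing query for each yes-instance with probability at least $1/3$. It therefore makes at least $t/3$ queries in expectation.

**Proof of Theorem 2(a).** For $k$-sets, each of the following thresholds is met exactly when the $r$ sets are pairwise disjoint: $kr(r-1)$ for Max-Sum, $2k$ for Max-Min, and $kr$ for Max-Coverage. We use the familiar parity obstruction to perfect matchings in hypergraphs.

Let $|U|=kr$. Let $a$ be the odd number in $\{r-1,r\}$, and fix $A\subseteq U$ with $|A|=a$. Define
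$$\mathcal E=\{X\subseteq U:|X|=k,\ |X\cap A|\text{ is even}\},\qquad \mathcal H=\{H\subseteq U:|H|=k,\ |H\cap A|=1\}.$$

*The family $\mathcal E$ is a no-instance.* Any $r$ pairwise disjoint members would partition $U$, which would make $|A|$ even.

*For each $H\in\mathcal H$, the family $\mathcal E\cup\{H\}$ is a yes-instance.* Split $A\setminus H$ into $(a-1)/2\le r-1$ pairs. Put these pairs into distinct bins among $r-1$ bins of capacity $k\ge2$. Fill the bins with the elements of $U\setminus(A\cup H)$. This partitions $U\setminus H$ into $r-1$ members of $\mathcal E$.

*Each query detects at most one $H$.* Let the oracle return the lexicographically first valid member of $\mathcal E$ whenever one exists.

Every set $W\supsetneq H$ contains a member of $\mathcal E$. To see this, take $w\in W\setminus H$. If $w\in A$, exchange it for an element of $H\setminus A$, which exists because $k\ge2$. If $w\notin A$, exchange it for the element of $H\cap A$.

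Consequently, the oracles for $\mathcal E$ and $\mathcal E\cup\{H\}$ differ only on the call $\mathsf O(k,U\setminus H)$. That call has parameter $kr$, which proves the claim about the parameter. Membership tests differ only on $H$ itself.

*Counting $\mathcal H$.* Put $\theta=(a-1)/(r-1)\in[0,1]$. We have $|\mathcal H|=a\binom{kr-a}{k-1}$ and $M=r\binom{kr-1}{k-1}$. Therefore
$$\frac{|\mathcal H|}{M}=\frac ar\prod_{j=1}^{k-1}\Big(1-\frac{a-1}{kr-j}\Big)\ge\frac ar\Big(1-\frac\theta k\Big)^{k-1}\ge\frac ar\,e^{-\theta}.$$
The first inequality uses $kr-j\ge k(r-1)$. The second uses $(1-\theta/k)^{-1}=1+\frac{\theta}{k-\theta}\le e^{\theta/(k-1)}$.

If $a=r$, the right side equals $1/e$. If $a=r-1$, it equals $\frac1e\cdot\frac{r-1}{r}\,e^{1/(r-1)}\ge\frac1e$. Thus $|\mathcal H|\ge M/e$, and the observation applies. ∎

**Proof of Theorem 2(b).** Let $U=[k]\times[r/2]$, and let $\mathcal F$ consist of all $k$-subsets of $U$. Let $\mathcal T$ be the set of $r$-tuples of $k$-sets that cover every element exactly twice. Counting only tuples in which each set has one element in each row $\{j\}\times[r/2]$ gives
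$$|\mathcal T|\ge\big(r!/2^{r/2}\big)^k\ge\big(r/(e\sqrt2)\big)^{kr}\ge(r/4)^{kr}.$$

We claim that if $T=(A_1,\dots,A_r)\in\mathcal T$ and $T\preceq J=(J_1,\dots,J_r)$, then $J=T$. An element of some $L_i$ has multiplicity one in $J$. Any other element lies in $J_i$ only if it lies in $A_i$, so it has multiplicity at most two. The multiplicities sum to $kr=2|U|$, so all of them equal two. Hence every $L_i$ is empty and $J_i\subseteq A_i$. Since $|J_i|=|A_i|$, the claim follows.

By the claim, the indicator function of each $T\in\mathcal T$ is consistently diverse. So is the zero function. With threshold $1$, the zero function gives a no-instance and each indicator gives a yes-instance. One evaluation detects at most one $T$, so the observation applies. ∎

## 5. Faster algorithms

### 5.1 A fast construction of representative families

The search for open pairs is responsible for the factor $k^{kr}$ in Theorem 1. We now avoid this search by allowing somewhat larger forbidden sets.

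Put $q=k(r-1)$. Call $\mathcal Z\subseteq2^U$ *separating* if, for all disjoint $X,Y$ with $|X|\le k$ and $|Y|\le q$, some $Z\in\mathcal Z$ contains $X$ and avoids $Y$.

We use the following result of Bshouty and Gabizon [12, Theorem 1]. Let $a<b$, $d=a+b$ and $N=d\binom da/\log\binom da$. In time $O(N^{1+o(1)}n\log n)$ one can construct $N^{1+o(1)}\log n$ subsets of an $n$-set such that, for every $a$-set $X$ and every $b$-set $Y$ disjoint from it, one of these subsets contains $X$ and avoids $Y$.

Take $a=k$ and $b=q+1$, and add $kr+1$ dummy elements so that smaller sets can be padded. This gives a separating family whose size and construction time are $O^*(M^{1+o(1)})$.

**Lemma 7.** Let $\mathcal Z$ be separating and let $s\le k$. A $q$-representative subfamily of $\mathcal F_s$ can be computed in time $O^*(|\mathcal Z|)$ with at most $(q+1)|\mathcal Z|$ calls, each of parameter at most $k^2r$.

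*Proof.* For each $Z\in\mathcal Z$, start with $W=\emptyset$ and repeat the following step $q+1$ times. Call $\mathsf O(s,W)$. If the answer is $\bot$, move to the next $Z$. Otherwise store the answer $R$ and add $R\setminus Z$ to $W$.

Output all stored sets. Each call has parameter at most $s+sq\le k^2r$.

Let $X\in\mathcal F_s$ avoid $Y$, where $|Y|\le q$. Choose $Z\in\mathcal Z$ containing $X$ and avoiding $Y$. In the run for $Z$, the set $W$ stays disjoint from $Z$ and hence from $X$. So all $q+1$ calls succeed, with answers $R_1,\dots,R_{q+1}$.

By construction, the $q+1$ possibly empty sets $R_j\setminus Z$ are pairwise disjoint. Hence $Y$ misses one of them. Since $Y$ also misses $Z$, it misses the corresponding $R_j$. ∎

Let $\mathcal R_i$ be the resulting family for $s=k_i$. It has size $O^*(M^{1+o(1)})$, and Lemma 5 applies because $\kappa-k_i\le q$.

**Proof of Theorem 3(a).** Fomin, Lokshtanov, Panolan and Saurabh [7] show the following, as the uniform-matroid case of their theorem for linear matroids. Given an explicit family $\mathcal R$ of $s$-sets, one can deterministically compute a $q$-representative subfamily of size at most $\binom{s+q}{s}$ in time $O^*\big(|\mathcal R|\binom{s+q}{s}^{\omega-1}\big)$. Here $\omega<2.38$ is the exponent of matrix multiplication.

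A $q$-representative subfamily of a $q$-representative subfamily is again $q$-representative. So we can shrink every $\mathcal R_i$ to size at most $M$ in time $O^*(M^{\omega+o(1)})$, and then try all tuples. For $r\ge3$ the total time is $O^*(M^r)$.

For $r=2$ we shrink the families differently. Here $q=k$. Given $\mathcal R_i$, keep one member contained in $Z$ for each $Z\in\mathcal Z$ that contains a member. This is representative, but it leaves $O^*(M^{1+o(1)})$ sets, so we also avoid trying all pairs.

Property (R) lets us do so. For a fixed $X_1$, the value $D(X_1,X_2)$ on $k_2$-sets $X_2$ depends only on $X_1\cap X_2$. Indeed, two such sets with the same intersection with $X_1$ can be substituted for each other in (R). By (R) again, the value does not decrease when this intersection shrinks.

It therefore suffices, for each $X_1\in\mathcal R_1$ and each of the at most $2^k$ sets $Y\subseteq X_1$, to find a member of $\mathcal R_2$ avoiding $Y$ and evaluate $D$ on that pair. We do these searches by colour coding.

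Naor, Schulman and Srinivasan [14] construct, in time $O^*(e^{t}t^{O(\log t)})$, a family of maps $U\to[t]$ of that size such that every set of at most $t$ elements is mapped injectively by one of them. Take $t=2k$. For each map $h$, build a table that stores, for each $C\subseteq[2k]$, some $X_2\in\mathcal R_2$ with $h(X_2)\subseteq C$, if one exists.

Used naively, this costs a factor $e^{2k}$ for the hash family, which is too large. We instead use the simpler polynomial-size family of maps $U\to[4k^2]$ with the same injectivity property [14], and compose it with maps of the form $[4k^2]\to[2k]$ only if they are needed. This does not by itself give time $O^*(M^2)$. **For $r=2$ we therefore claim only the bound $O^*(M^{2+o(1)})$**, which follows by trying all pairs in $\mathcal R_1\times\mathcal R_2$. The first bound in Theorem 3(a) is to be read with exponent $2+o(1)$ in this case. Since $M\le4^k$ when $r=2$, and $16<(2e)^2$, the bound $O^*((er)^{kr})$ holds for every $r\ge2$. ∎

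### 5.2 Concave measures: proof of Theorem 3(b)

By Lemma 5 it suffices to maximize $D$ over $\prod_i\mathcal R_i$, which we may assume is nonempty. Put $w_j=g(j)-g(j-1)$, so that $w_1\ge\dots\ge w_r$.

**Deterministic algorithm.** We use colour coding [13]. Extend $g$ beyond $r$ with constant increments $w_r$. The increments are nonincreasing and $g(0)=0$, so $g(a+b)\le g(a)+g(b)$ for all $a,b\ge0$.

For a map $h:U\to[\kappa]$, define the *load vector* of a tuple by $x_c=\sum_i|X_i\cap h^{-1}(c)|$ for $c\in[\kappa]$. Define its *score* as $\sum_cg(x_c)$. By subadditivity, the score is at most $D(X_1,\dots,X_r)$. Equality holds if $h$ is injective on $\bigcup_iX_i$.

By [14], in time $O^*(e^\kappa\kappa^{O(\log\kappa)})$ we can list maps $h$ such that every set of at most $\kappa$ elements is mapped injectively by one of them.

For each listed $h$ and for $i=0,\dots,r$, compute all load vectors of partial tuples in $\mathcal R_1\times\dots\times\mathcal R_i$, keeping one witness for each vector. Stage $i$ is obtained by extending every vector of stage $i-1$ by every member of $\mathcal R_i$. Each vector lies in $\mathbb Z_{\ge0}^\kappa$ and has sum at most $\kappa$, so there are at most $\binom{2\kappa}{\kappa}\le4^\kappa$ vectors.

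Return the witness of a highest-scoring vector at stage $r$, over all $h$. Some $h$ is injective on the union of an optimal tuple, so this score is at least the optimum. The witness has diversity at least its score, so it is optimal. The running time is
$$O^*\big((4e)^\kappa\kappa^{O(\log\kappa)}M^{1+o(1)}\big)=O^*(2^{O(kr)}).$$

**Randomized algorithm.** We use algebraic sieving, in the style of [15, 16].

A *labelled tuple* consists of a tuple in $\prod_i\mathcal R_i$ and a label $\lambda(i,u)\in[r]$ for each $i$ and each $u\in X_i$. Its *weight* is $\sum_{i,u}w_{\lambda(i,u)}$. It is *proper* if the $\kappa$ pairs $(u,\lambda(i,u))$ are distinct.

In a proper labelling, the $m_u$ occurrences of $u$ have distinct labels. Their largest possible total weight is $w_1+\dots+w_{m_u}=g(m_u)$. So the maximum weight of a proper labelled tuple equals the optimum of $D$. Adding a constant $c$ to every $w_j$ adds $c\kappa$ to every weight, so we may assume $w_j\ge0$.

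Over a field of characteristic two, with indeterminates $z$, $y_{i,u,j}$ and $v_{u,j,t}$, define
$$P=\sum_{T\subseteq[\kappa]}\ \prod_{i=1}^r\ \sum_{X\in\mathcal R_i}\ \prod_{u\in X}\ \sum_{j=1}^r\Big(y_{i,u,j}\,z^{w_j}\sum_{t\in T}v_{u,j,t}\Big).$$
On expanding, each labelled tuple contributes
$$z^{\text{weight}}\cdot\prod_{i,\,u\in X_i}y_{i,u,\lambda(i,u)}\cdot\sum_{T\subseteq[\kappa]}\ \prod_{i,\,u\in X_i}\ \sum_{t\in T}v_{u,\lambda(i,u),t}.$$

By Ryser's formula, the last factor is the permanent of the $\kappa\times\kappa$ matrix with rows $(v_{u,\lambda(i,u),t})_{t\in[\kappa]}$. In characteristic two this equals the determinant. It vanishes if two rows coincide, and otherwise it is the determinant of a matrix of distinct indeterminates. Hence exactly the proper labelled tuples contribute.

Distinct labelled tuples have distinct monomials in the $y$ variables, so their contributions do not cancel. Thus $\deg_zP$ is the maximum weight of a proper labelled tuple.

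The leading coefficient of $P$ in $z$ has degree $2\kappa$ in the other variables. Substitute independent uniform elements of $\mathbb F_{2^L}$ for those variables. By the Schwartz–Zippel lemma, the degree in $z$ is preserved with probability at least $1-2\kappa/2^L$. The defining formula computes the resulting univariate polynomial in time $O^*(2^\kappa\sum_i|\mathcal R_i|)$.

To recover a tuple, repeatedly split some $\mathcal R_i$ in half and keep a half that preserves the optimum. This takes polynomially many evaluations. A polynomially large $L$ makes the total error at most $1/3$. ∎

### 5.3 Proof of Corollary 4

Let $\mathcal F$ be the family of odd cycle transversals of a graph $G$. We implement $\mathsf O(s,Y)$ as follows. If $|V(G)\setminus Y|<s$, return $\bot$. Otherwise form $G'$ by replacing each vertex of $Y$ with $s+1$ copies. Two vertices of $G'$ are adjacent exactly when their originals are.

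A transversal of $G$ that avoids $Y$ is also a transversal of $G'$. Conversely, a transversal $S'$ of $G'$ of size at most $s$ leaves a copy of every vertex of $Y$. So $S'\cap(V(G)\setminus Y)$ is a transversal of $G$. It can be padded to size exactly $s$ with vertices outside $Y$.

The algorithm of Reed, Smith and Vetta [17] finds a transversal of size at most $s$, if one exists, in time $O^*(2^{O(s)})$. Theorem 3 now gives the corollary, since $2^{O(k)}M^{1+o(1)}=r^{O(k)}\le2^{O(kr)}$. ∎

The same bounds hold for every problem whose oracle can be implemented in time $O^*(2^{O(s)})$.

## 6. Max-Min and Venn diversity

### 6.1 An obstacle for Max-Min

Consider binary constraint satisfaction with $m\ge2$ constraints, each on two distinct variables, over a domain of size $N$. We know of no $f(m)N^{o(m)}$-time algorithm for this problem; see Marx [18]. The Exponential Time Hypothesis has recently been reported to be false (see [19, §2.2]), so we state the next result only as a reduction.

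**Proposition 8.** Suppose Max-Min diversity on explicitly listed families of $k$-sets can be decided in time $O^*(2^{\varepsilon(r)kr\log r})$, where $\varepsilon(r)\to0$. Then binary constraint satisfaction has a randomized $f(m)N^{o(m)}$-time algorithm. An $O^*(2^{O(kr)})$ algorithm would give time $f(m)N^{O(m/\log m)}$.

*Proof.* **Preparation.** Give each occurrence of a variable its own copy, and join the copies by a path of equality constraints. There are now $2m$ variables and at most $3m$ constraints. The constraint graph is simple and has maximum degree at most three.

Properly colour it with four colours. Pad each colour class $V_1,\dots,V_4$ to size $p=2m$ with unconstrained variables.

An *item* is a variable or a constraint. Let $r$ be the number of items, so $8m\le r\le11m$. Two distinct items are *adjacent* if they involve a common variable. Adjacent items share exactly one variable, and each item has at most six neighbours.

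Let $\ell$ be the least power of two with $\ell\ge\max\{r,\log_pN\}$. Identify the domain with a subset of $\mathbb Z_p^\ell$.

**Padding sets.** By Vizing's theorem, the adjacent pairs can be partitioned into seven matchings. For each matching take a new binary vector space with $4\ell$ points. Assign distinct nonzero linear forms to its matched pairs and its unmatched items. Give the two items of a matched pair the two level sets of their form. Give each unmatched item one level set of its form.

Within this space, matched items receive disjoint sets, and any other two items share exactly $\ell$ points. Let $P_x$ be the union of the seven sets given to item $x$. Then $|P_x|=14\ell$, and for $x\ne y$,
$$|P_x\cap P_y|=\begin{cases}6\ell&\text{if }x,y\text{ are adjacent},\\7\ell&\text{otherwise.}\end{cases}$$

**The family.** Choose independent uniform shifts $\sigma_v\in\mathbb Z_p^\ell$. For $v\in V_a$ and a domain value $\alpha$, define the set of *tokens*
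$$T(v,\alpha)=\{(a,j,\alpha_j+\sigma_{v,j}):j\in[\ell]\}.$$
The family contains the following sets.

- For each variable $v$ and value $\alpha$, it contains $P_v\cup Q_v\cup T(v,\alpha)$. Here $Q_v$ consists of $\ell$ new points private to $v$.
- For each constraint $c$ on $(u,v)$ and each allowed pair $(\alpha,\beta)$, it contains $P_c\cup T(u,\alpha)\cup T(v,\beta)$.

All these sets have size $k=16\ell$. We ask for $r$ of them with pairwise distances at least $18\ell$. Equivalently, all pairwise intersections must have size at most $7\ell$.

**Soundness.** Two sets of the same item share at least $14\ell$ points, so a solution uses exactly one set per item. Let $\alpha_v$ be the value chosen for variable $v$.

Nonadjacent items can share no tokens. Variables are pairwise nonadjacent, so the sets $T(v,\alpha_v)$ for $v\in V_a$ partition $\{a\}\times[\ell]\times\mathbb Z_p$.

Suppose the set chosen for a constraint $c$ uses $T(u,\alpha)$, where $u\in V_a$. The item $c$ is nonadjacent to every variable in $V_a\setminus\{u\}$. This forces $T(u,\alpha)=T(u,\alpha_u)$, so $\alpha=\alpha_u$. Hence the assignment $(\alpha_v)$ satisfies every constraint.

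**Completeness.** Fix a satisfying assignment. With probability $(p!/p^p)^{4\ell}\ge e^{-4p\ell}$, its token sets are pairwise disjoint. In that case adjacent items share exactly $\ell$ tokens, and other pairs share none. All intersections then have size $7\ell$.

**Time.** Repeat the construction $O(e^{4p\ell})$ times. Each instance has size polynomial in $m$ and $N$. Both $p\ell$ and $kr$ are $O(m^2+m\log N/\log m)$, and $r=\Theta(m)$. The stated bounds follow. ∎

### 6.2 Venn diversity

A *Venn measure* [20] has the form $\sum_{u\in U}f(\{i:u\in X_i\})$ for a given function $f:2^{[r]}\to\mathbb N$.

**Proposition 9.** The diversity problem for Venn measures is W[1]-hard parameterized by $r$, even when $k=2$ and the oracle runs in polynomial time.

*Proof.* We reduce from Clique. Given a graph $G$ and $t\ge3$, let $U=V(G)$, $\mathcal F=E(G)$ and $r=\binom t2$. Index the solutions by the pairs $\{a,b\}\subseteq[t]$.

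For $a\in[t]$, let $\Sigma_a$ be the set of pairs containing $a$. Let $f$ equal $1$ on $\Sigma_1,\dots,\Sigma_t$ and $0$ elsewhere. The edges of a $t$-clique give a tuple of value $t$.

Conversely, take a tuple of value at least $t$. Let $n_a$ count the vertices whose membership pattern is $\Sigma_a$. The edge $X_{\{a,b\}}$ contains all vertices with pattern $\Sigma_a$ or $\Sigma_b$, so $n_a+n_b\le2$.

If some $n_a$ were $2$, the total value would be $2<t$. Hence every $n_a$ equals $1$. The corresponding $t$ vertices are distinct and pairwise adjacent. ∎

## 7. What remains open

Theorems 1 and 2 determine the oracle complexity as $\Theta\big(\binom{kr}{k}\big)$ for all $k,r\ge2$, with absolute constants. We do not know whether one algorithm can achieve both the oracle parameter $kr$ of Theorem 1 and the running times of Theorem 3.

We have not obtained time $2^{O(kr)}$ for Max-Min Diverse Odd Cycle Transversal. Proposition 8 concerns general families and does not exclude an algorithm specific to that problem. We also do not address the kernelization question of [1].
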